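\documentclass[a4paper,12pt]{amsart}
\usepackage[top=3cm,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lb}{\mathbf{Lb}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Aor}{\mathbb{A}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qor}{\mathbb{Q}}
\newcommand{\Dor}{\mathbb{D}}
\newcommand{\Eor}{\mathbb{E}}
\newcommand{\Rbf}{\mathbf{R}}
\newcommand{\Cbf}{\mathbf{C}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\Lc}{\mathbf{Lc}}
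\newcommand{\aLc}{\mathbf{aLc}}
\newcommand{\Ed}{\mathbf{Ed}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\incr}{\omega^{\uparrow\omega}}
\newcommand{\leqT}{\preceq_{\mathrm{T}}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{question}[equation]{Question}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Arbitrary values for the strong measure zero ideal]{Arbitrary values for the cardinal characteristics of the strong measure zero ideal}
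\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35, 03E40}
\keywords{Strong measure zero sets, Cicho\'n's maximum, ccc forcing, random reals}

\begin{document}

\begin{abstract}
We show that the four cardinal characteristics of the strong measure zero ideal $\SN$ can be any four distinct uncountable regular cardinals, provided that the additivity is the smallest and the cofinality is the largest. In particular,
\[\add(\SN)<\non(\SN)<\cov(\SN)<\cof(\SN)\]
is consistent. The proof introduces a construction of ccc forcings from generic functions of random reals, which also yields $\add(\M)<\cov(\M)<\non(\M)<\cof(\M)$. In a second model, Cicho\'n's maximum holds and the four characteristics of $\SN$ take four further values, for a total of fourteen.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the ways in which the additivity, covering, uniformity and cofinality of the ideal $\SN$ of strong measure zero sets can take four distinct regular values. It also separates all four from the entries of Cicho\'n's diagram.

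The first models with three different values are due to Cardona, Mej\'ia and Rivera-Madrid~\cite{CMR} and to Cardona~\cite{Car}. Both rely on Yorioka's analysis of $\cof(\SN)$~\cite{Yor}. Brendle, Cardona and Mej\'ia~\cite{BCM} then forced
\[\add(\SN)<\cov(\SN)<\non(\SN)<\cof(\SN),\]
and did so together with Cicho\'n's maximum~\cite{GKS,GKMS}. Their theorem leaves two problems open.

The first concerns the order of the two middle cardinals. Finite support (FS) iterations of non-trivial ccc posets whose length has uncountable cofinality force $\cov(\SN)\le\non(\SN)$ (see~\cite{P90,CM25}), just as they force $\non(\M)\le\cov(\M)$.

\begin{question}[{\cite[Question~8.2~(2),(3)]{BCM}, see also~\cite[Question~3.1]{Car19}}]\label{Q}
Are the following consistent with ZFC?
\begin{enumerate}[label=\rm(\arabic*)]
\item $\add(\SN)<\non(\SN)<\cov(\SN)<\cof(\SN)$.
\item $\add(\M)<\cov(\M)<\non(\M)<\cof(\M)$.
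\end{enumerate}
\end{question}

The closest earlier work is Brendle's method of shattered iterations~\cite{Bre}. It forces $\cov(\M)=\non(\N)=\kappa<\cov(\N)=\non(\M)=\lambda$ for given uncountable regular $\kappa<\lambda$. The values of $\bb$ and $\dd$ are left open in one of his models, and are $\kappa$ and $\lambda$ in the other. As reported in~\cite[Sec.~8]{BCM}, Valderrama used this method to obtain the analogue of~(1) for the Yorioka ideals. We answer both parts of Question~\ref{Q} by a different construction.

\begin{teorema}\label{thmA}
Let $\theta\le\kappa$ be uncountable regular cardinals, and let $\kappa\le\lambda\le\mu$ be cardinals with $\cof([\lambda]^{<\kappa})=\lambda$ and $\mu^{<\theta}=\mu$. Then some ccc poset forces
\begin{align*}
\add(\SN)=\add(\M)=\bb&=\theta, & \cov(\M)=\non(\SN)=\non(\N)&=\kappa,\\
\cov(\N)=\cov(\SN)=\non(\M)&=\lambda, & \dd=\cof(\M)=\cc&=\mu,
\end{align*}
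and $(\dd_\theta)^V\le\cof(\SN)\le(2^\mu)^V$.
\end{teorema}

The second problem is that the model of Cicho\'n's maximum in~\cite[Thm.~C]{BCM} satisfies $\add(\SN)=\add(\N)$ and $\cof(\SN)=\cof(\N)$. A larger value of $\cof(\SN)$ is obtained there only when $\cov(\M)=\cof(\N)$~\cite[Thm.~7.5]{BCM}. Later, Cardona, Repick\'y and Shelah~\cite{CRS} forced $\add(\N)<\add(\SN)<\bb$ along with a separation of the left side of the diagram, and also $\add(\N)<\bb<\add(\SN)$. We remove both equalities while keeping the whole diagram separated.

\begin{teorema}\label{thmB}
Assume GCH. Let
\[\lambda^\bb_1\le\dots\le\lambda^\bb_5\le\lambda^\dd_5\le\dots\le\lambda^\dd_1\quad\text{and}\quad\lambda_*\in[\lambda^\bb_1,\lambda^\bb_3]\]
be uncountable regular cardinals. Let $\lambda,\nu\ge\lambda^\dd_1$ be cardinals with $\cf(\lambda)>\aleph_0$ and $\cf(\nu)>\lambda^\dd_4$. Then some cofinality-preserving poset forces
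\[\begin{gathered}
\add(\N)=\lambda^\bb_1,\quad \cov(\N)=\lambda^\bb_2,\quad \cov(\SN)=\lambda^\bb_3,\quad \bb=\lambda^\bb_4,\quad \non(\M)=\lambda^\bb_5,\\
\cof(\N)=\lambda^\dd_1,\quad \non(\N)=\lambda^\dd_2,\quad \non(\SN)=\lambda^\dd_3,\quad \dd=\lambda^\dd_4,\quad \cov(\M)=\lambda^\dd_5,\\
\add(\SN)=\lambda_*,\quad \cof(\SN)=\nu,\quad \cc=\lambda.
\end{gathered}\]
\end{teorema}

For instance, it is consistent that
\begin{multline*}
\aleph_1<\add(\N)<\add(\SN)<\cov(\N)<\cov(\SN)<\bb<\non(\M)\\
<\cov(\M)<\dd<\non(\SN)<\non(\N)<\cof(\N)<\cof(\SN)<\cc.
\end{multline*}
One may also interchange $\add(\SN)$ with $\cov(\N)$, or $\cof(\SN)$ with $\cc$. Together, the two theorems cover every assignment of four distinct regular values.

\begin{corollary}\label{corall}
Assume GCH. Let $\theta,\kappa,\lambda,\nu$ be uncountable regular cardinals with $\theta\le\kappa<\nu$ and $\theta\le\lambda<\nu$. Then some cofinality-preserving poset forces
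\[\add(\SN)=\theta,\quad\non(\SN)=\kappa,\quad\cov(\SN)=\lambda,\quad\cof(\SN)=\nu.\]
\end{corollary}

In both models the cofinality is computed from a theorem of ZFC. Unlike the lower bound from~\cite{CM25} used in~\cite[Thm.~7.5]{BCM}, it does not assume $\cov(\M)=\dd$.

\begin{teorema}\label{thmC}
Let $\theta\in\{\bb,\cf(\dd)\}$. Assume that $\add(\SN)=\theta$, or that $2^\omega$ is the union of an increasing $\theta$-sequence of strong measure zero sets. Then $\la\theta^\theta,\le\ra\leqT\SN$, so $\dd_\theta\le\cof(\SN)$.
\end{teorema}

The goal in Theorem~\ref{thmA} is the one set in~\cite{Bre}: to add many random reals, together with reals that are Cohen over only a few of them. We add generic functions, each reading a prescribed set of coordinates, and evaluate them at a random point. Adding the functions collapses cardinals. However, the algebra generated by the random point and the \emph{values} of the functions is ccc (Main Lemma~\ref{ccc}), and we force with this algebra. Related ideas appear in Pawlikowski's embedding of random-then-Cohen forcing into Cohen-then-random forcing~\cite{P86}, in the generic continuous functions of~\cite{BRS}, and in Laver's termspace forcing. For Theorem~\ref{thmB} we add one type of iterand to the matrix iteration of~\cite{BCM} and apply the submodel method of~\cite{GKMS}.

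\subsection*{Structure of the paper}
Section~\ref{SecPre} fixes notation and Section~\ref{SecCof} proves Theorem~\ref{thmC}. Section~\ref{SecAdd} presents the poset that increases $\add(\SN)$ in both models. The new ccc construction is developed in Section~\ref{SecScheme}. Theorems~\ref{thmA} and~\ref{thmB} are proved in Sections~\ref{SecI} and~\ref{SecII}, and Section~\ref{SecQ} lists what remains open.

\section{Relational systems and preliminary facts}\label{SecPre}

Our notation follows~\cite{BCM}, and~\cite{BJ} is our reference for Cicho\'n's diagram. Let $\incr$ be the set of strictly increasing members of $\omega^\omega$. For $f\in\incr$ put $2^f:=\prod_{i<\omega}2^{f(i)}$. A set $Y\subseteq2^\omega$ is in $\SN$ if for every $f\in\incr$ there is $\sigma\in2^f$ with $Y\subseteq\bigcup_i[\sigma(i)]$. It is equivalent to require $Y\subseteq[\sigma]_\infty:=\{x:\exists^\infty i\ \sigma(i)\subseteq x\}$. We use freely that
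\[\cov(\M)\le\non(\SN)\le\non(\N),\quad \cov(\N)\le\min\{\cov(\SN),\non(\M)\},\]
and $\add(\M)=\min\{\bb,\cov(\M)\}$. The usual product measure on $2^\omega$ and on its powers is denoted by $\Lb$.

For a relational system $\Rbf=\la X,Y,\sqsubset\ra$, $\bb(\Rbf)$ is the least size of a subset of $X$ with no $\sqsubset$-bound in $Y$, and $\dd(\Rbf)$ is the least size of a subset of $Y$ containing a bound for each member of $X$. We write $\Rbf\leqT\Rbf'=\la X',Y',\sqsubset'\ra$ if there are maps $\Psi_-\colon X\to X'$ and $\Psi_+\colon Y'\to Y$ such that $\Psi_-(x)\sqsubset'y'$ implies $x\sqsubset\Psi_+(y')$. Then $\bb(\Rbf')\le\bb(\Rbf)$ and $\dd(\Rbf)\le\dd(\Rbf')$.

Directed preorders, such as ideals and regular cardinals, are regarded as relational systems. For a finite product of regular cardinals, $\bb$ is the least factor and $\dd$ is the largest. We put $\dd_\theta:=\dd(\la\theta^\theta,\le\ra)$. For an ideal $\I$ on $X$, let $\Cbf_\I:=\la X,\I,\in\ra$ and $\Cbf^\perp_\I:=\la\I,X,\not\ni\ra$. Thus $\bb(\Cbf_\I^\perp)=\cov(\I)$ and $\dd(\Cbf_\I^\perp)=\non(\I)$. If $\theta\le\delta\le\mu$ and $\delta$ is regular, then $\delta\leqT\Cbf_{[\mu]^{<\theta}}$.

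The next bound is a weak form of~\cite[Thm.~4.8]{CM25}; see~\cite[Thm.~2.11]{BCM}.

\begin{fact}\label{upper}
The cardinal $\cof(\SN)$ is at most the least number of sets $\prod_{\xi<\dd}C_\xi$, with each $C_\xi\subseteq\cof(\N)$ countable, needed to cover all functions from $\dd$ to $\cof(\N)$. In particular, $\cof(\SN)\le2^\dd$.
\end{fact}

We prepare our ground models by the following standard fact.

\begin{fact}\label{prep}
Let $\theta$ be an uncountable regular cardinal.
\begin{enumerate}[label=\rm(\alph*)]
\item Every ccc poset preserves the value of $\dd_\theta$.
\item Assume GCH and $\cf(\nu)>\theta$. The poset $\Fn_{<\theta}(\nu,2)$ of partial functions of size ${<}\theta$ is ${<}\theta$-closed and $\theta^+$-cc. It forces $\dd_\theta=\nu$, $2^\delta=\nu$ for $\theta\le\delta<\cf(\nu)$, and $2^\delta=\delta^+$ for $\delta\ge\nu$.
\end{enumerate}
\end{fact}

\section{A lower bound for the cofinality of $\SN$}\label{SecCof}

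We adapt Rothberger's construction of a concentrated set from an unbounded family, replacing each point by a Cantor set.

\begin{proof}[Proof of Theorem~\ref{thmC}]
There are $h_i\in\omega^\omega$ ($i<\theta$) such that $|\{i:h_i\le^*z\}|<\theta$ for every $z\in\omega^\omega$. If $\theta=\bb$, take a $\le^*$-increasing unbounded sequence. If $\theta=\cf(\dd)$, write a dominating family as an increasing union of non-dominating families $D_i$ ($i<\theta$), and take $h_i$ not dominated by any member of $D_i$.

Let $C\subseteq2^\omega$ be the countable set of eventually zero sequences. Let $e\colon\omega^\omega\to2^\omega\smallsetminus C$ be the homeomorphism $y\mapsto0^{y(0)}10^{y(1)}1\cdots$. For $x\in2^\omega$ put $e_i(x):=e(h_i+x)$, and let $K_i:=e_i[2^\omega]$. By compactness, $e_i$ and its inverse are uniformly continuous. Hence $A\in\SN$ iff $e_i[A]\in\SN$.

We claim that there is an increasing sequence $\la Y_\xi:\xi<\theta\ra$ in $\SN$ such that
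\begin{equation}\label{chain}
K_i\cap\bigcup_{\xi<\theta}Y_\xi\notin\SN\quad\text{for all }i<\theta.
\end{equation}
An increasing sequence with union $2^\omega$ has this property. If instead $\add(\SN)=\theta$, take an increasing sequence $\la A_\xi:\xi<\theta\ra$ in $\SN$ whose union is not in $\SN$, and let $Y_\xi:=\bigcup_{i<\xi}e_i[A_\xi]$.

For $\varphi\in\theta^\theta$ define $Z_\varphi:=\bigcup_{i<\theta}(K_i\cap Y_{\varphi(i)})$. To see that $Z_\varphi\in\SN$, let $f\in\incr$. Choose $\sigma(2n)\in2^{f(2n)}$ so that $U:=\bigcup_n[\sigma(2n)]$ contains $C$. The compact set $e^{-1}[2^\omega\smallsetminus U]$ is pointwise bounded by some $z$, and $K_i\subseteq U$ unless $h_i\le z$. There are fewer than $\theta$ exceptional indices. As $\theta$ is regular, $Z_\varphi\smallsetminus U$ is contained in a single $Y_\xi$. We cover this set with the odd entries of $\sigma$.

Given $Z\in\SN$, use~\eqref{chain} to choose $\psi_Z(i)<\theta$ with $K_i\cap Y_{\psi_Z(i)}\nsubseteq Z$. Then $Z_\varphi\subseteq Z$ implies $\varphi\le\psi_Z$, which is the required Tukey connection.
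\end{proof}

\section{Forcing the additivity of $\SN$ large}\label{SecAdd}

Fix an increasing $H\in\omega^\omega$ with $H(k)\ge2^k$. Its choice will matter only in Section~\ref{SecII}. A subset of a preorder is \emph{$n$-linked} if any $n$ or fewer of its members have a common lower bound in the preorder.

\begin{definition}
A preorder $Q$ is \emph{narrow} with respect to a \emph{norm} $\|\cdot\|\colon Q\to\omega$ if, for every $k\ge1$, the set $\{p\in Q:\|p\|\le k\}$ is the union of $k$ many $H(k)$-linked sets.
\end{definition}

Narrow posets are $\sigma$-linked. They are also $(\rho,\rho')$-linked in the sense of Kamo and Osuga~\cite{KO} whenever $\rho\ge\id$ and $\rho'\le H$. This means that there are $\rho'(k)$-linked sets $Q_{k,j}$ ($j<\rho(k)$) such that each condition lies in $\bigcup_jQ_{k,j}$ for almost all $k$.

Cohen forcing $\omega^{<\omega}$ is narrow, with $\|s\|$ the position of $s$ in an enumeration of $\omega^{<\omega}$ starting from~$1$. For a sequence $\bar z=\la z_\xi:\xi<\epsilon\ra$ in $\omega^\omega$, let $\Dor(\bar z):=\omega^{<\omega}\times[\epsilon]^{<\aleph_0}$ be the restricted Hechler poset. Here $(s',E')\le(s,E)$ iff $s\subseteq s'$, $E\subseteq E'$, and $s'(n)\ge z_\xi(n)$ for all $\xi\in E$ and $|s|\le n<|s'|$. It is narrow with $\|(s,E)\|:=\|s\|$, and it adds a real dominating every $z_\xi$.

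A poset increasing $\add(\SN)$ was introduced in~\cite{CMR2} and used in~\cite{CRS}. We need a narrow one, and obtain it by giving each requirement two opportunities to be met. For $f\in\incr$ define
\[m_0:=0,\quad M_j:=\prod_{i<m_j}2^{f(i)},\quad m_{j+1}:=m_j+(j+1)H(M_j),\quad I_j:=[m_j,m_{j+1}).\]
Here $M_j$ is a natural number, and $1=M_0<M_1<\cdots$. Let $\tau$ be a finite or infinite sequence of binary strings and let $y\in(2^\omega)^\omega$. We say that $\tau$ \emph{catches $y$ at $n$} if $\tau(i)\subseteq y(n)$ for some $i\in(I_{2n}\cup I_{2n+1})\cap\dom\tau$. It \emph{catches} $y$ if it does so at all but finitely many $n$.

\begin{lemma}\label{catch}
Suppose that for every $f\in\incr$ and every $Y\subseteq(2^\omega)^\omega$ of size ${<}\theta$, some $\tau\in2^f$ catches all members of $Y$. Then $\add(\SN)\ge\theta$.
\end{lemma}
\begin{proof}
Let $A_\xi\in\SN$ for $\xi<\epsilon<\theta$, and let $f\in\incr$. Choose $y_\xi\in(2^\omega)^\omega$ such that every $x\in A_\xi$ extends $y_\xi(n)\rest f(m_{2n+2})$ for infinitely many $n$. If $\tau\in2^f$ catches every $y_\xi$, then $\bigcup_\xi A_\xi\subseteq[\tau]_\infty$.
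\end{proof}

\begin{definition}
Let $f\in\incr$ and let $\bar y=\la y_\xi:\xi<\epsilon\ra$ be a sequence in $(2^\omega)^\omega$. A condition of \emph{level} $n$ in $\Qor(f,\bar y)$ is a pair $(s,E)$, where $s=\la s(i):i<m_{2n}\ra$ with $s(i)\in2^{f(i)}$, and $E\subseteq\epsilon$ has at most $n$ elements. For conditions of levels $n'$ and $n$ respectively, $(s',E')\le(s,E)$ iff $s\subseteq s'$, $E\subseteq E'$, and $s'$ catches $y_\xi$ at $l$ for all $\xi\in E$ and $n\le l<n'$. The norm is
\[\|(s,E)\|:=2^{\sum_{i<|s|}|s(i)|}.\]
\end{definition}

A condition $(s,E)$ of level $n$ has norm $M_{2n}$. Since $|E|\le|I_{2l}|$ for $l\ge n$, it can be extended to any higher level, with the new entries in the odd intervals chosen freely. So the poset is atomless, and the conditions of level at least $n'$ with $\xi\in E$ are dense for all $n'<\omega$ and $\xi<\epsilon$. The first coordinates of a filter meeting these dense sets, for a fixed $\xi$, form a $\tau\in2^f$ that catches $y_\xi$.

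\begin{lemma}\label{narrow}
$\Qor(f,\bar y)$ is narrow.
\end{lemma}
\begin{proof}
Given $k\ge1$, choose $j$ with $M_j\le k<M_{j+1}$. There are $M_j$ sequences $v=\la v(i):i<m_j\ra$ with $v(i)\in2^{f(i)}$. For each of them let $L_v$ consist of the conditions $(s,E)$, of any level $n$, such that $s\subseteq v$ and $v$ catches $y_\xi$ at $l$ whenever $\xi\in E$ and $n\le l<j/2$. A condition of norm at most $k$ has level $n\le j/2$. Using the intervals $I_{2l}$ for $n\le l<j/2$, we see that it belongs to some $L_v$.

Take at most $H(k)$ members of $L_v$, and let $E^*$ be the union of their second coordinates. For every $i>j$,
\[|E^*|\le jH(k)\le(i+1)H(M_i)=|I_i|.\]
Fix $n^*\ge\max\{j,|E^*|\}$. If $l\ge j/2$ then $2l+1>j$. So we can extend $v$ to a sequence $s^*$ of length $m_{2n^*}$ that uses $I_{2l+1}$ to catch every $y_\xi$ ($\xi\in E^*$) at $l$, for all $j/2\le l<n^*$. Then $(s^*,E^*)$ is a common lower bound.
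\end{proof}

For $\Rbf=\la X,Y,\sqsubset\ra$, a poset is \emph{$\theta$-$\Rbf$-good} if for each name $\dot y$ of a member of $Y$ there is a non-empty $W\subseteq Y$ of size ${<}\theta$ with the following property: if $x\in X$ is not bounded by any member of $W$, then $\Vdash x\not\sqsubset\dot y$. We omit $\theta$ when $\theta=\aleph_1$. In the system $\Lc^*$, $X=\omega^\omega$, $Y$ is the set of slaloms $\varphi$ such that $\exists c\ge1\,\forall k\ |\varphi(k)|\le k^c$, and the relation is $x\in^*\varphi$, that is, $\forall^\infty k\ x(k)\in\varphi(k)$. Its two cardinals are $\add(\N)$ and $\cof(\N)$. The next argument goes back to Brendle and Mej\'ia~\cite{BM}.

\begin{lemma}\label{good}
Narrow posets are $\Lc^*$-good.
\end{lemma}
\begin{proof}
Let $\dot\varphi$ name a slalom in $Y$. For $c,k\ge1$ with $2^k>k^c$, let $\psi_c(k)$ be the set of all $j$ such that some condition of norm at most $k$ forces ``$j\in\dot\varphi(k)$ and $|\dot\varphi(k)|\le k^c$''. For other $k$ let $\psi_c(k):=\emptyset$. An $H(k)$-linked set contributes at most $k^c$ values of $j$, so $|\psi_c(k)|\le k^{c+1}$. If a condition forces $x\in^*\dot\varphi$, strengthen it to decide $c$ and a point from which $x(k)\in\dot\varphi(k)$. This shows $x\in^*\psi_c$. Hence $W:=\{\psi_c:c\ge1\}$ works.
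\end{proof}

\section{Generic functions of random reals}\label{SecScheme}

A \emph{Baire} subset of $2^J$, or a \emph{Baire} function from $2^J$ into a standard Borel space, is one given by a Borel code on countably many coordinates. It is reinterpreted in forcing extensions through its code.

\begin{definition}\label{scheme}
A \emph{scheme} consists of a set $\Lambda$, an ordinal $\gamma$ and, for each $t<\gamma$, sets $X_t\subseteq\Lambda$ and $D_t\subseteq t$, a set $Q_t$ with a distinguished element $1_t$ and a norm, and relations $\le^w_t$ on $Q_t$. The parameter $w=(r,g)$ ranges over
\[\Omega:=(2^\omega)^\Lambda\times\prod_{t<\gamma}\mathcal P(Q_t),\]
which we regard as a power of $2$. A pair $(X,S)$ with $X\subseteq\Lambda$ and $S\subseteq\gamma$ is \emph{closed} if $X_t\subseteq X$ and $D_t\subseteq S$ for all $t\in S$. A \emph{support} of a Baire set or function on $\Omega$ is a closed pair $(X,S)$ such that it depends only on $r\rest X$ and $g\rest S$. We require for every $t<\gamma$:
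\begin{enumerate}[label=\rm(\roman*)]
\item $(X_t,D_t)$ is closed.
\item For $p,q\in Q_t$, the set $\{w:p\le_t^wq\}$ is Baire with support $(X_t,D_t)$.
\item For every $w$, also in forcing extensions, $\la Q_t,\le^w_t\ra$ is a narrow preorder in which $1_t$ is a largest element.
\end{enumerate}
\end{definition}

Note that the norm does not depend on $w$. We fix a scheme for the rest of this section.

\subsection{The algebra of a scheme}

Let $\St_t$ be the set of \emph{step functions} for $t$, that is, functions $e\colon(2^\omega)^\Lambda\to Q_t$ depending on finitely many bits of $r\rest X_t$. These are finite objects, so forcing adds no new ones. Approximating measurable sets by clopen sets gives the following, in any model.

\begin{fact}\label{approx}
A measurable function of $r\rest X_t$ with countably many values in $Q_t$ agrees with a member of $\St_t$ outside a set of arbitrarily small measure.
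\end{fact}

For $a\in\St_t^{<\omega}$ and $w=(r,g)$ define $a[w]\in Q_t$ by
\[\emptyset[w]:=1_t,\qquad (a\cat e)[w]:=\begin{cases}e(r)&\text{if }e(r)\le^w_ta[w],\\ a[w]&\text{otherwise.}\end{cases}\]
This is a Baire function of $w$ with finite range and support $(X_t,D_t)$.

Let $\Aor$ be the finite support product of the trees $\St_t^{<\omega}$ ($t<\gamma$). It adds a sequence $F=\la F_t:t<\gamma\ra$ of surjections $F_t\colon\omega\to\St_t$. In particular, every $Q_t$ is countable in $V[F]$. For $r\in(2^\omega)^\Lambda$ in $V[F]$, define $w=w_F(r)=(r,g)$ by recursion on $t$:
\begin{equation}\label{run}
g_t:=\{p\in Q_t:\exists n\ (F_t\rest n)[w]\le^w_tp\}.
\end{equation}
The right side depends only on $r\rest X_t$ and $g\rest D_t$, so the recursion makes sense. Thus $g_t$ is the filter generated by a decreasing sequence.

By induction on $t$, each set $\{r:p\in g_t\}$ is Baire, depends only on $r\rest X_t$, and has a code computed absolutely from $F\rest(D_t\cup\{t\})$. Therefore, if $h\in V$ is a Baire function with support $(X,S)$, then $h\circ w_F$ is a Baire function of $r\rest X$ coded in $V[F\rest S]$.

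\begin{definition}
In $V$, let $\I$ be the family of Baire sets $A\subseteq\Omega$ such that $\Vdash_\Aor\Lb(w_{\dot F}^{-1}[A])=0$. It is a proper $\sigma$-ideal. The \emph{algebra of the scheme} is the quotient $\Por$ of the Baire subsets of $\Omega$ by $\I$.
\end{definition}

We shall force with $\Por$. The model $V[F]$ is used only to decide membership in $\I$.

\begin{mainlemma}\label{ccc}
$\Por$ is ccc.
\end{mainlemma}
\begin{proof}
Suppose that $A_i\notin\I$ ($i<\omega_1$) are Baire sets whose pairwise intersections are in $\I$. After thinning out, there are a rational $\varepsilon>0$ and conditions $a_i\in\Aor$ such that:
\begin{itemize}
\item $a_i\Vdash\Lb(w_{\dot F}^{-1}[A_i])>\varepsilon$;
\item the domains of the $a_i$ form a $\Delta$-system with root $R$;
\item for some $k_0$, all $i$ and all $t\in R$, the element $1_t$ and all values of the step functions in $a_i(t)$ have norm at most $k_0$.
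\end{itemize}
Choose $k>k_0$ with
\begin{equation}\label{count}
2^k\varepsilon>k^{|R|}.
\end{equation}
From now on $i$ ranges over the numbers below $2^k$. Let $F$ be $\Aor$-generic with $a_i(t)\subseteq F_t$ for all such $i$ and all $t\in\dom a_i\smallsetminus R$. We work in $V[F]$.

Call $\pi=\la\pi_t:t\in R\ra$ a \emph{start} if each $\pi_t\colon\Omega\to Q_t$ is a Baire function with support $(X_t,D_t)$. Define $w_\pi(r)$ like $w_F(r)$, except that at $t\in R$ the decreasing sequence in~\eqref{run} begins with $\pi_t(w)$ in place of $1_t$. As before, the $t$-th coordinate of $w_\pi(r)$ is a measurable function of $r\rest X_t$.

\smallskip\noindent\emph{Claim.} Let $\pi$ be a start, and let $b_t\in\St_t^{<\omega}$ ($t\in R$) satisfy $\pi_t(w)\le^w_tb_t[w]$ for all $w$. For each $\eta>0$ there is an $\Aor$-generic $F'$ over $V$ such that $V[F']=V[F]$, $b_t\subseteq F'_t$ for $t\in R$, $F'_t=F_t$ for $t\notin R$, and $w_{F'}=w_\pi$ outside a set of measure ${<}\eta$.

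\smallskip
To prove it, use Fact~\ref{approx} to find $e_t\in\St_t$ such that, outside a set of measure ${<}\eta$, we have $e_t(r)=\pi_t(w_\pi(r))$ for all $t\in R$. Put $F'_t:=b_t\cat e_t\cat F_t$ for $t\in R$, and $F'_t:=F_t$ otherwise. Prefixing these finitely many finite sequences is an isomorphism, in $V$, from $\Aor$ onto the cone below a condition. So $F'$ is generic and $V[F']=V[F]$. For $r$ outside the exceptional set, $w_{F'}(r)$ and $w_\pi(r)$ agree at each $t$ by induction. Indeed, at $t\in R$ the sequence defined from $F'_t$ reaches $b_t[w]$, then accepts $e_t(r)=\pi_t(w)$, and from there on coincides with the sequence defining $w_\pi(r)$. This proves the claim.

Taking $b_t=\emptyset$ and letting $\eta$ tend to $0$, we see that $w_\pi^{-1}[A]$ is null for every $A\in\I$. Hence every start $\pi$ satisfies
\begin{equation}\label{disj}
\sum_{i<2^k}\Lb(w_\pi^{-1}[A_i])\le1.
\end{equation}

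Fix $t\in R$ and $w\in\Omega$. The $2^k$ conditions $a_i(t)[w]$ have norm at most $k$. By narrowness there is a tuple $\la q_{t,j}(w):j<k\ra$ in $Q_t$ such that each of them lies above some $q_{t,j}(w)$. Take the first such tuple in a fixed enumeration of the countable set $Q_t^k$. Let $j_{t,i}(w)$ be the least $j$ with $q_{t,j}(w)\le^w_ta_i(t)[w]$. All these functions are Baire with support $(X_t,D_t)$. Define starts $\pi^u$ for $u\colon R\to k$, and $\pi^i$ for $i<2^k$, by
\[\pi^u_t(w):=q_{t,u(t)}(w),\qquad \pi^i_t(w):=q_{t,j_{t,i}(w)}(w).\]
Apply the claim to $\pi^i$ and $b_t=a_i(t)$. The resulting generics extend $a_i$, so $\Lb(w_{\pi^i}^{-1}[A_i])\ge\varepsilon$.

Given $r$ and $i$, let $u(t):=j_{t,i}(w_{\pi^i}(r))$ for $t\in R$. Induction on the coordinates shows that $w_{\pi^i}(r)=w_{\pi^u}(r)$. Thus $w_{\pi^i}^{-1}[A_i]\subseteq\bigcup_uw_{\pi^u}^{-1}[A_i]$. Summing over $i$ and using~\eqref{disj}, we get
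\[2^k\varepsilon\le\sum_{u\colon R\to k}\ \sum_{i<2^k}\Lb(w_{\pi^u}^{-1}[A_i])\le k^{|R|},\]
contrary to~\eqref{count}.
\end{proof}

\subsection{The generic point}

Being a ccc $\sigma$-algebra, $\Por$ is complete. The usual facts about such quotients apply. The algebra adds a point $\dot w=(\dot r,\dot g)\in\Omega$ such that the Boolean value of ``$\dot w\in A$'' is the class of $A$, for each Baire set $A\in V$. Moreover, every name for a member of a Borel set $B$ coded in $V$ is forced to equal $h(\dot w)$ for some Baire function $h\colon\Omega\to B$ in $V$. So to prove $\Vdash_\Por\dot w\in A$, it suffices to check in every $V[F]$ that $w_F(r)\in A$ for almost all $r$.

\begin{lemma}\label{generic}
Let $t<\gamma$, and let $(X_t,S)$ be closed with $t\notin S$. Suppose we are given, in $V$, Baire sets $\{w:p\in O^w\}$ ($p\in Q_t$) with support $(X_t,S)$, such that $O^w$ is dense in $\la Q_t,\le_t^w\ra$ for every $w$ in every forcing extension. Then, in $V[F]$, for almost all $r$ the filter $g_t$ of $w_F(r)$ meets $O^{w_F(r)}$.
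\end{lemma}
\begin{proof}
We may assume $D_t\subseteq S$. For a rational $\eta>0$ consider the set of $a\in\St_t^{<\omega}$ such that $a[w_F(r)]\in O^{w_F(r)}$ outside a set of measure ${<}\eta$. This set belongs to $V[F\rest S]$, over which $F_t$ is generic. So it is enough to show that it is dense, and we can check this in $V[F]$. Given $a$, send $r$ to the first member of $O^{w_F(r)}$ below $a[w_F(r)]$ in an enumeration of $Q_t$. Approximate this function by some $e\in\St_t$ using Fact~\ref{approx}. Then $a\cat e$ is in the set.
\end{proof}

Call $t$ a \emph{Cohen coordinate} if $D_t=\emptyset$ and $Q_t$ is $\omega^{<\omega}$ with its usual order. Let $c_t(w):=\bigcup g_t$ if this belongs to $\omega^\omega$, and let $c_t(w)$ be constantly $0$ otherwise. By Lemma~\ref{generic}, the first case holds at $w_F(r)$ for almost all $r$. We code meager subsets of $\omega^\omega$ by sequences of dense subsets of $\omega^{<\omega}$, and null sets by $G_\delta$ codes.

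\begin{lemma}\label{three}
Let $h\in V$ be a Baire function with support $(X,S)$, and let $t\notin S$ be a Cohen coordinate. Then $\Por$ forces the following.
\begin{enumerate}[label=\rm(\alph*)]
\item If $h$ codes null sets and $\alpha\in\Lambda\smallsetminus X$, then $\dot r_\alpha$ is outside the set coded by $h(\dot w)$.
\item If $h$ codes meager sets and $X\subseteq X_t$, then $c_t(\dot w)$ is outside the set coded by $h(\dot w)$.
\item If $h$ maps into $\omega^\omega$ and $X_t=\emptyset$, then $c_t(\dot w)\not\le^*h(\dot w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) follows from Fubini's theorem, since $h\circ w_F$ does not depend on $r_\alpha$. Item (b) follows from Lemma~\ref{generic}.

For (c), choose $z\in\omega^\omega\cap V[F\rest S]$ with $\Lb(\{r:h(w_F(r))(n)>z(n)\})<2^{-n}$ for all $n$. Then $h(w_F(r))\le^*z$ for almost all $r$. As $X_t=\emptyset$, the members of $\St_t$ are constant. So $c_t(w_F(r))$ does not depend on $r$ and is Cohen over $V[F\rest S]$. In particular, it is not dominated by $z$.
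\end{proof}

\section{Applications I: uniformity below covering}\label{SecI}

In this section we prove Theorem~\ref{thmA}. Fix $\theta,\kappa,\lambda,\mu$ as in its statement, and a cofinal family $\X\subseteq[\lambda]^{<\kappa}$ of size $\lambda$ with $\emptyset\in\X$.

We build a scheme with $\Lambda=\lambda$ in $\theta$ stages, placing the coordinates of each stage after those of earlier stages. Call a closed pair $(X,S)$ \emph{small} if $|X|<\kappa$ and $|S|<\theta$. All pairs $(X_t,D_t)$ will be small. It follows that fewer than $\theta$ Baire functions always have a common small support, whose first component can be taken in $\X$.

At stage $0$ introduce, for each $X\in\X$, $\mu$ many Cohen coordinates $t$ with $X_t=X$. At each later stage, consider the Baire functions that depend only on $r$ and on coordinates of earlier stages. Introduce one coordinate $t$ for each of the following families of such functions.
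\begin{enumerate}[label=\rm(\arabic*)]
\item A sequence $\bar z$ of $\epsilon<\theta$ functions into $\omega^\omega$. Let $\la Q_t,\le^w_t\ra$ be $\Dor(\bar z(w))$.
\item A function $f$ into $\incr$ and a sequence $\bar y$ of $\epsilon<\theta$ functions into $(2^\omega)^\omega$. Let $Q_t:=(2^{<\omega})^{<\omega}\times[\epsilon]^{<\aleph_0}$. Let $\le^w_t$ be the order of $\Qor(f(w),\bar y(w))$, extended by making every pair that is not a condition equivalent to $1_t:=(\emptyset,\emptyset)$.
\end{enumerate}
In both cases $(X_t,D_t)$ is a small support of the family that uses only coordinates of earlier stages. The norms are given by the formulas of Section~\ref{SecAdd}, which do not involve $w$. The extra elements in (2) can be added to any linked set. So Lemma~\ref{narrow} shows that we have defined a scheme.

Since $\mu^{<\theta}=\mu$, there are $\mu$ coordinates and $\mu$ Baire sets. Hence the algebra $\Por$ is ccc, has size at most $\mu$, and forces $\cc\le\mu$. Let $G$ be $\Por$-generic with generic point $w=(r,g)$. In $V[G]$ we write $c_t$ for $c_t(w)$.

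\begin{lemma}\label{cichon}
In $V[G]$ we have $\add(\SN)\ge\theta$, $\add(\M)=\bb=\theta$, $\cov(\M)=\non(\SN)=\non(\N)=\kappa$, $\cov(\N)=\non(\M)=\lambda$ and $\dd=\cc=\mu$.
\end{lemma}
\begin{proof}
Consider a coordinate $t$ of type (2). The union $\tau_t$ of all $s$ such that $(s,\emptyset)$ is a condition belonging to $g_t$ is a Baire function of $w$, after giving it a default value when it is not in $2^{f(w)}$. Fix $\xi<\epsilon$ and apply Lemma~\ref{generic} to the dense sets described before Lemma~\ref{narrow}. We find that, at $w_F(r)$ for almost all $r$, $\tau_t$ is in $2^f$ and catches $y_\xi$. This is a Baire statement, so it holds at the generic point. Every increasing function and every sequence of fewer than $\theta$ members of $(2^\omega)^\omega$ in $V[G]$ are represented together by some coordinate of type (2). Hence $\add(\SN)\ge\theta$ by Lemma~\ref{catch}. In the same way, the coordinates of type (1) give $\bb\ge\theta$.

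By Lemma~\ref{three}(c), each member of $\omega^\omega$ dominates $c_t$ for fewer than $\theta$ of the $\mu$ Cohen coordinates with $X_t=\emptyset$. So $\bb\le\theta$ and $\dd\ge\mu$. By Lemma~\ref{three}(a), each null set contains $r_\alpha$ for fewer than $\kappa$ many $\alpha<\lambda$. So $\non(\N)\le\kappa$ and $\cov(\N)\ge\lambda$.

Fewer than $\kappa$ codes of meager sets have a common support $(X,S)$ with $X\in\X$ and $|S|<\kappa$. There is a Cohen coordinate $t\notin S$ with $X_t=X$, and $c_t$ avoids all these sets by Lemma~\ref{three}(b). So $\cov(\M)\ge\kappa$. Finally, select $\theta$ Cohen coordinates with $X_t=X$ for each $X\in\X$. By Lemma~\ref{three}(b), the corresponding reals form a non-meager set. So $\non(\M)\le\lambda$. The inequalities of Section~\ref{SecPre} give the rest.
\end{proof}

The next lemma combines Pawlikowski's way of building strong measure zero sets from Cohen reals~\cite{P90} with the use of a Cohen branch through a tree, as in~\cite[Thm.~5.10]{BCM}. The new difficulty is Case~2 below, where Lemma~\ref{three}(b) need not apply to either of the two reals involved.

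\begin{lemma}\label{addcov}
In $V[G]$, $\cov(\SN)\le\lambda$, and some union of $\theta$ strong measure zero sets is not null.
\end{lemma}
\begin{proof}
In $V$, enumerate $2^{<\omega}$ as $\la v_i:i<\omega\ra$, and fix a small support $(X_f,S_f)$ for each Baire function $f\colon\Omega\to\incr$. There are $\mu$ triples $(X,\beta,f)$ with $X\in\X$ and $\beta<\theta$. Assign to them pairwise distinct Cohen coordinates $t=t(X,\beta,f)$ such that
\[X\cup X_f\subseteq X_t\quad\text{and}\quad t\notin S_f.\]
For such $t$ and a point $w\in\Omega$, let
\[\sigma_t(n):=(v_{c_t(w)(n)}\cat000\cdots)\rest f(w)(n),\qquad U_t:=\bigcup_{n<\omega}[\sigma_t(n)].\]
Evaluating at the generic point, put $Y_{X,\beta}:=\bigcap_fU_{t(X,\beta,f)}$. This set is in $\SN$, because every increasing function of $V[G]$ has the form $f(w)$.

For a fixed real $x$ and a fixed value of $f$, the values of $c_t$ for which $x\notin U_t$ form a closed nowhere dense set. So Lemma~\ref{three}(b) gives:
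\begin{enumerate}[label=$(*)$]
\item If $t=t(X,\beta,f)$ and a Baire function $x\colon\Omega\to2^\omega$ has a support $(X',S)$ with $X'\subseteq X_t$ and $t\notin S$, then $\Por$ forces $x(\dot w)\in U_t$.
\end{enumerate}
Any Baire function $x$ has a small support $(X,S)$ with $X\in\X$. As $|S|<\theta$, there is $\beta<\theta$ such that $t(X,\beta,f)\notin S$ for all $f$. Then $x(w)\in Y_{X,\beta}$ by $(*)$. Hence the $\lambda$ sets $Y_{X,\beta}$ cover $2^\omega$.

We now show that $\bigcup_{\beta<\theta}Y_{\emptyset,\beta}$ is not null. Call a non-empty tree $T\subseteq2^{<\omega}$ \emph{positive} if $\Lb([T]\cap[v])>0$ for all $v\in T$. Every null set is disjoint from $[T]$ for some positive $T$. So let $T$ be a Baire function into the positive trees, with a small support $(X,S)$ where $X\in\X$. We must find a branch of $T(w)$ in some $Y_{\emptyset,\beta}$.

Choose a Cohen coordinate $s\notin S$ with $X_s=X$. Then choose $\beta<\theta$ such that $t(\emptyset,\beta,f)\notin S\cup\{s\}$ for all $f$. Define a branch $x=\bigcup_nx_n$ of $T$ as follows. Let $x_0:=\emptyset$. Let $x_{n+1}:=v_{c_s(n)}$ if this is a proper extension of $x_n$ in $T$, and otherwise let $x_{n+1}$ be the leftmost immediate successor of $x_n$ in $T$. Then $x$ is a Baire function with support $(X,S\cup\{s\})$. Fix $f$ and let $t:=t(\emptyset,\beta,f)$. It remains to prove that $\Por$ forces $x(\dot w)\in U_t$.

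\smallskip\noindent\emph{Case 1: $s\in S_f$.} Then $X=X_s\subseteq X_f\subseteq X_t$, and $(*)$ applies.

\smallskip\noindent\emph{Case 2: $s\notin S_f$.} Let $F$ be $\Aor$-generic. The pair $(F_s,F_t)$ is generic for $\St_s^{<\omega}\times\St_t^{<\omega}$ over $V':=V[F\rest(S\cup S_f)]$. The functions $T_r:=T(w_F(r))$ and $f_r:=f(w_F(r))$ of $r$ are coded in $V'$, and $T_r$ depends only on $r\rest X_s$. Work in $V'$. Given a condition $(a,a')$ and $\eta>0$, we find an extension forcing that $x\in U_t$ holds at $w_F(r)$ outside a set of measure $3\eta$. By density, this suffices.

Write $p(r)$ and $p'(r)$ for $a[w]$ and $a'[w]$. At Cohen coordinates these are step functions of $r$. By extending $a'$, we may assume that $p'(r)$ has a constant length $n_0$. The sequence $p(r)$ and the tree $T_r$ determine the node $v(r):=x_{|p(r)|}\in T_r$, which is a measurable function of $r\rest X_s$.

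Each set $[T_r]\cap[v(r)]$ has positive measure. Hence, for some $L<\omega$,
\[\int\bigl(1-\Lb([T_r]\cap[v(r)])\bigr)^L\,d\Lb(r)<\eta.\]
By Fubini's theorem there are $\zeta_0,\dots,\zeta_{L-1}\in2^\omega$ such that, for $r$ outside a set of measure ${<}\eta$, some $\zeta_j$ lies in $[T_r]\cap[v(r)]$. Let $j(r)$ be the least such $j$, or $0$ if there is none. It depends only on $r\rest X_s$. Choose $\ell$ so that $|v(r)|<\ell$ and $f_r(n_0+L)\le\ell$ outside another set of measure ${<}\eta$. Let $i_j$ be the index with $v_{i_j}=\zeta_j\rest\ell$.

Extend $a'$ by the step function $r\mapsto p'(r)\cat\la i_0,\dots,i_{L-1}\ra$. By Fact~\ref{approx}, extend $a$ by a step function that equals $p(r)\cat\la i_{j(r)}\ra$ outside a third set of measure ${<}\eta$. If $(F_s,F_t)$ extends the resulting condition, then for almost every $r$ outside the three sets we have, at $w_F(r)$,
\[\sigma_t(n_0+j(r))\subseteq\zeta_{j(r)}\rest\ell\subseteq x.\]
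Thus $x\in U_t$ there, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Lemmas~\ref{cichon} and~\ref{addcov} give every value except that of $\cof(\SN)$. Since $\add(\SN)=\bb=\theta$, Theorem~\ref{thmC} and Fact~\ref{upper} give $\dd_\theta\le\cof(\SN)\le2^\mu$ in $V[G]$. Both bounds keep their ground-model values, as $\Por$ is ccc of size at most $\mu$.
\end{proof}

\begin{corollary}\label{corI}
Assume GCH, and let $\theta\le\kappa\le\lambda\le\mu<\nu$ be uncountable regular cardinals. Then some cofinality-preserving poset forces the equalities of Theorem~\ref{thmA} together with $\cof(\SN)=\nu$.
\end{corollary}
\begin{proof}
First force with $\Fn_{<\theta}(\nu,2)$, so that $\dd_\theta=2^\mu=\nu$. We still have $\mu^{<\theta}=\mu$. We also have $\cof([\lambda]^{<\kappa})=\lambda$, by closure if $\kappa=\theta$ and by the chain condition if $\kappa>\theta$. Now apply Theorem~\ref{thmA}.
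\end{proof}

Taking $\theta<\kappa<\lambda<\mu$ answers both parts of Question~\ref{Q} in one model.

\section{Applications II: Cicho\'n's maximum}\label{SecII}

We turn to Theorem~\ref{thmB}. We first separate the left side of the diagram at large values, and then intersect the poset with an elementary submodel.

\subsection{The left side}

Let $\Dbf:=\la\omega^\omega,\omega^\omega,\le^*\ra$, and let $\Ed$ be the system of eventual difference on $\omega^\omega$, so that $\bb(\Ed)=\non(\M)$ and $\dd(\Ed)=\cov(\M)$. We take the following from~\cite[Sec.~5 and the proof of Thm.~6.9]{BCM}.
\begin{itemize}
\item The function $f_0(i):=\sum_{j\le i+1}j^2$ and the system $\Sbf^{f_0}:=\la\SN,2^{f_0},\sqsubseteq\ra$, where $A\sqsubseteq\tau$ means $A\subseteq\bigcup_i[\tau(i)]$. It satisfies $\Sbf^{f_0}\leqT\SN$.
\item Increasing $\rho,\varrho,b\in\omega^\omega$ with $\rho(k)\ge k^{k+1}$, $\sum_k\rho(k)^k/\varrho(k)<\infty$ and $b(k)>k\varrho(k)^{\rho(k)^k}$.
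\item The anti-localization system $\aLc(b,1)$, in which a slalom of width $1$ is bounded by the members of $\prod b$ that eventually avoid it. It satisfies $\Cbf^\perp_{\SN}\leqT\aLc(b,1)$.
\item The auxiliary systems $\aLc^*(\varrho,\rho)$ and $\Rbf^{f_0}_{\mathcal G}$, which we use only through the results quoted below.
\end{itemize}
Put $\Rbf_1:=\Lc^*$, $\Rbf_2:=\Cbf^\perp_\N$ (with null sets given by codes), $\Rbf_3:=\aLc(b,1)$ and $\Rbf_4:=\Dbf$. Choose the function $H$ of Section~\ref{SecAdd} so that $H(k)\ge\varrho(k)^{\rho(k)^k}$.

\begin{theorem}\label{left}
Let $\theta_1<\dots<\theta_6=\theta_6^{<\theta_6}$ and $\theta_*\in[\theta_1,\theta_3]$ be uncountable regular cardinals. There is a ccc poset of size $\theta_6$ forcing:
\begin{enumerate}[label=\rm(\alph*)]
\item $\cc=\theta_6$, $\theta_5\leqT\Ed$, $\theta_6\leqT\Ed$ and $\Ed\leqT\theta_5\times\theta_6$;
\item $\bb(\Rbf_i)\ge\theta_i$ for $1\le i\le4$;
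\item the hypothesis of Lemma~\ref{catch} holds for $\theta_*$;
\item $\Cbf_{[\theta_6]^{<\theta_i}}\leqT\Rbf_i$ for $i=1,2,4$, $\Cbf_{[\theta_6]^{<\theta_3}}\leqT\Cbf^\perp_{\SN}$ and $\Cbf_{[\theta_6]^{<\theta_*}}\leqT\Sbf^{f_0}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We modify the simple matrix iteration in the proof of~\cite[Thm.~6.9]{BCM}. It has height $\theta_6$ and consists of $\theta_6\theta_5$ (ordinal product) blocks of length $\theta_6$. Its top row is an FS iteration whose $\xi$-th iterand belongs to an intermediate model $V_{\Delta(\xi),\xi}$ with $\Delta(\xi)<\theta_6$. Each set of fewer than $\theta_5$ reals of the final model belongs to some $V_{\alpha,\theta_6\zeta}$ with $\alpha<\theta_6$ and $\zeta<\theta_6\theta_5$.

The first block adds Cohen reals, with $\Delta(\alpha)=\alpha+1$. Block $\zeta>0$ starts with the eventually different real forcing $\Eor$ of some $V_{\alpha,\theta_6\zeta}$, each row $\alpha$ being used for cofinally many $\zeta$. For every row $\alpha$, the rest of the block runs through localization, random, $\Eor_b$ and Hechler forcing, restricted to transitive models in $V_{\alpha,\theta_6\zeta}$ of size less than $\theta_1,\theta_2,\theta_3,\theta_4$ respectively. Here $\Eor_b$ adds an eventually different real in $\prod b$. Every set of reals in $V_{\alpha,\theta_6\zeta}$ of the respective size is contained in one of the models used.

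We let block $\zeta$ also run through all posets $\Qor(f,\bar y)$ with $f,\bar y\in V_{\alpha,\theta_6\zeta}$ and $\bar y$ of length ${<}\theta_*$, placed in row $\alpha$. There are only $\theta_6$ nice names for these, so they fit into the block. The book-keeping gives (b), (c) and $\cc=\theta_6$. The Tukey connections in (a) follow as in~\cite[Thm.~6.9~(d)]{BCM}, whose proof uses only the shape of the ccc matrix, the first block and the $\Eor$-steps.

For (d) we use the preservation theorems of~\cite{BCM}. For an iteration of this shape, with non-trivial ccc iterands of size at most $\theta_6$, they state that if every iterand has the property on the left, then the connection in the middle is forced.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
$\theta_1$-$\Lc^*$-good & $\Cbf_{[\theta_6]^{<\theta_1}}\leqT\Rbf_1$ & Thm.~4.11\\
$\theta_2$-$\aLc^*(\varrho,\rho)$-good & $\Cbf_{[\theta_6]^{<\theta_2}}\leqT\Rbf_2$ & Thm.~4.11, Ex.~3.9\\
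precaliber $\theta_3$ & $\Cbf_{[\theta_6]^{<\theta_3}}\leqT\Cbf^\perp_{\SN}$ & Thm.~3.11\\
${<}\theta_4$-uf-linked in its row & $\Cbf_{[\theta_6]^{<\theta_4}}\leqT\Rbf_4$ & Thm.~6.8\\
$\theta_*$-$\Rbf^{f_0}_{\mathcal G}$-good & $\Cbf_{[\theta_6]^{<\theta_*}}\leqT\Sbf^{f_0}$ & Thm.~5.10 and the remark after it
\end{tabular}
\end{center}
The proof of~\cite[Thm.~6.9]{BCM} verifies all five properties for the original iterands, the last one even with $\theta_1$ in place of $\theta_*$.

A new iterand is narrow, so it is $\Lc^*$-good by Lemma~\ref{good}. By the choice of $H$ it is $(\rho,\varrho^{\rho^{\id}})$-linked, and such posets are $\aLc^*(\varrho,\rho)$-good (\cite{KO}, see~\cite[Ex.~3.9]{BCM}). Finally, it has size less than $\theta_*\le\theta_3$, and every poset of such size has the last three properties~\cite[Lem.~3.5, Ex.~6.7]{BCM}.
\end{proof}

\subsection{Submodels}

The next lemma is the construction of~\cite{GKMS}, in the Tukey formulation of~\cite{CM22}. We include the proof because we need more levels than are used there.

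\begin{lemma}\label{subm}
Let $\lambda=\lambda^{\aleph_0}$, and let $\lambda<\kappa_0<\dots<\kappa_m$, where each $\kappa_j=\kappa_j^{<\kappa_j}$ is regular. Let $\delta_1,\dots,\delta_m\le\lambda$ be uncountable regular cardinals, and put $W_j:=\la[\kappa_m]^{<\kappa_j},\subseteq\ra$. For large regular $\chi$ and any $z\in H_\chi$ there is a $\sigma$-closed $N\preceq H_\chi$ of size $\lambda$, containing $z$, all $\kappa_j$ and all ordinals below $\lambda$, such that for $1\le j\le m$:
\begin{enumerate}[label=\rm(\roman*)]
\item the linear order $\kappa_j\cap N$ has cofinality $\delta_j$;
\item $W_j\cap N\leqT\prod_{l=j}^m\delta_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
All models below are elementary in $H_\chi$ with a fixed well-order, and contain $z$, all $\kappa_j$ and all ordinals below $\lambda$. For $j=m,m-1,\dots,1$ choose an increasing chain $\bar N^j=\la N^j_\xi:\xi<\delta_j\ra$ of ${<}\kappa_{j-1}$-closed models of size $\kappa_{j-1}$. Require that $N^j_\xi\in N^j_{\xi+1}$, $\kappa_{j-1}\subseteq N^j_0$, and $\bar N^l\in N^j_0$ for $l>j$. Let $N^j$ be the union of the chain. Let $N^0$ be a $\sigma$-closed model of size $\lambda$ containing all the chains. Then $N:=\bigcap_{j\le m}N^j$ is a $\sigma$-closed elementary submodel of size $\lambda$.

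(i) Let $\alpha_\xi:=\sup(\kappa_j\cap N^j_\xi)<\kappa_j$. This ordinal is in $N^j_{\xi+1}$. It is in $N^l$ for $l>j$ because $\kappa_j\subseteq N^l$, and for $l<j$ because it is definable from $\bar N^j$ and $\xi$. So $\la\alpha_\xi:\xi<\delta_j\ra$ is strictly increasing and cofinal in $\kappa_j\cap N$.

(ii) For $\eta\in\prod_{l\ge j}\delta_l$ let $B_\eta:=W_j\cap\bigcap_{l\ge j}N^l_{\eta(l)}$, a set of size ${<}\kappa_j$. It belongs to $N^l$ by closure when $l>j$, and by definability when $l\le j$. Hence $\bigcup B_\eta\in W_j\cap N$. Every member of $W_j\cap N$ lies in $B_\eta$ for all sufficiently large $\eta$, and is then contained in $\bigcup B_\eta$. This gives the Tukey connection.
\end{proof}

\begin{fact}[{\cite[Lem.~7.2 and~7.3]{BCM}}]\label{transfer}
Let $N\preceq H_\chi$ be $\sigma$-closed and let $\Por\in N$ be ccc. Then $\Por\cap N$ is a complete suborder of $\Por$, and its nice names for reals are the nice $\Por$-names for reals in $N$. Let $K\in N$ be a directed preorder and let $\Rbf$ be an analytic relational system coded in $N$.
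\begin{enumerate}[label=\rm(\alph*)]
\item If $\Vdash_\Por\Rbf\leqT K$, then $\Vdash_{\Por\cap N}\Rbf\leqT K\cap N$.
\item If $\Vdash_\Por K\leqT\Rbf$, then $\Vdash_{\Por\cap N}K\cap N\leqT\Rbf$. This also holds with $\Sbf^{f_0}$ or $\Cbf^\perp_{\SN}$ in place of $\Rbf$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $V_1$ be the extension by $\Fn_{<\lambda^\dd_4}(\nu,2)$. In $V_1$ we have $\dd_{\lambda_4^\dd}=2^{\lambda^\dd_4}=\nu$ and $\lambda^{\aleph_0}=\lambda$, and GCH holds from $\nu$ on. Work in $V_1$, and let $\kappa_0<\dots<\kappa_{11}$ be successor cardinals above $\lambda$ and $\nu$.

Define $\la\delta_1,\dots,\delta_{11}\ra$ by inserting $\lambda_*$ into the list
\[\lambda^\bb_1,\ \lambda^\dd_1,\ \lambda^\bb_2,\ \lambda^\dd_2,\ \dots,\ \lambda^\bb_5,\ \lambda^\dd_5,\]
immediately before $\lambda^\bb_2$ if $\lambda_*\le\lambda^\bb_2$, and immediately before $\lambda^\bb_3$ otherwise. Let $j_i$ be the position of $\lambda^\bb_i$ and $j_*$ that of $\lambda_*$. Thus $j_3=6$, $j_4=8$, $j_5=10$, and
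\begin{equation}\label{minmax}
\min_{l\ge j_i}\delta_l=\lambda^\bb_i,\qquad\max_{l\ge j_i}\delta_l=\lambda^\dd_i,\qquad\min_{l\ge j_*}\delta_l=\lambda_*.
\end{equation}
Let $\Por$ be given by Theorem~\ref{left} for $\theta_i:=\kappa_{j_i}$ ($1\le i\le5$), $\theta_*:=\kappa_{j_*}$ and $\theta_6:=\kappa_{11}$. Let $N\ni\Por$ be given by Lemma~\ref{subm}. We show that $\Por\cap N$ forces the required values over $V_1$. It is ccc, has size at most $\lambda$, and adds the first $\lambda$ Cohen reals of the iteration. So it forces $\cc=\lambda$.

\smallskip\noindent\emph{Cicho\'n's diagram, $\cov(\SN)$ and $\non(\SN)$.}
Let $1\le i\le4$. By Theorem~\ref{left}(a),(b), $\Por$ forces $\Rbf_i\leqT W_{j_i}$: enumerate the domain of $\Rbf_i$ as $\la x_\alpha:\alpha<\theta_6\ra$, send $x_\alpha$ to $\{\alpha\}$, and send $s\in W_{j_i}$ to a bound of $\{x_\alpha:\alpha\in s\}$. By (d), $\Por$ forces $\kappa_l\leqT\Rbf_i$ for all $l\ge j_i$, and $\kappa_l\leqT\Cbf^\perp_{\SN}$ for $l\ge6$. So, by Fact~\ref{transfer} and Lemma~\ref{subm}, $\Por\cap N$ forces
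\[\delta_l\leqT\Rbf_i\leqT\prod_{l'\ge j_i}\delta_{l'}\quad(l\ge j_i),\qquad \delta_l\leqT\Cbf^\perp_{\SN}\leqT\Rbf_3\quad(l\ge6).\]
The first of these also holds for $i=5$, with $\Rbf_5:=\Ed$, by Theorem~\ref{left}(a). By~\eqref{minmax} we obtain $\bb(\Rbf_i)=\lambda^\bb_i$ and $\dd(\Rbf_i)=\lambda^\dd_i$ for $1\le i\le5$, as well as $\cov(\SN)=\lambda^\bb_3$ and $\non(\SN)=\lambda^\dd_3$.

\smallskip\noindent\emph{The additivity.}
Since $\Por$ forces $\theta_*\leqT\Sbf^{f_0}$, the poset $\Por\cap N$ forces $\lambda_*\leqT\Sbf^{f_0}\leqT\SN$. Hence $\add(\SN)\le\lambda_*$.

For the converse, let $\la\dot y_\alpha:\alpha<\theta_6\ra\in N$ list the nice $\Por$-names for members of $(2^\omega)^\omega$. The nice $(\Por\cap N)$-names are those with $\alpha\in N$. Let $\dot f\in N$ be a nice name for an increasing function. For $s\in W_{j_*}\cap N$, Theorem~\ref{left}(c) and elementarity give a nice name $\dot\tau_s\in N$ for a member of $2^{\dot f}$ that catches $\dot y_\alpha$ for all $\alpha\in s$. By Borel absoluteness, $\Por\cap N$ forces that $\dot\tau_s$ catches $\dot y_\alpha$ for all $\alpha\in s\cap N$. By Lemma~\ref{subm}(ii) and~\eqref{minmax}, every subset of $\theta_6\cap N$ of size ${<}\lambda_*$ in the extension is contained in some $s\in W_{j_*}\cap N$. Lemma~\ref{catch} now gives $\add(\SN)\ge\lambda_*$.

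\smallskip\noindent\emph{The cofinality.}
In the final model, $\dd=\lambda^\dd_4=\delta_9$ is regular and $\delta_9\leqT\Cbf^\perp_{\SN}$. The latter means that there are $A_\xi\in\SN$ ($\xi<\dd$) such that every real belongs to $A_\xi$ for all sufficiently large $\xi$. The sets $\bigcap_{\xi'\ge\xi}A_{\xi'}$ therefore form an increasing $\dd$-sequence in $\SN$ with union $2^\omega$. By Theorem~\ref{thmC} and Fact~\ref{prep}(a), $\cof(\SN)\ge\dd_{\lambda_4^\dd}=\nu$.

By the ccc, every function from $\lambda^\dd_4$ to $\lambda^\dd_1$ belongs to a product $\prod_\xi C_\xi$ of countable sets with $\la C_\xi:\xi<\lambda^\dd_4\ra\in V_1$. In $V_1$ there are at most $\nu^{\lambda^\dd_4}=\nu$ such sequences. So $\cof(\SN)\le\nu$ by Fact~\ref{upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corall}]
If $\kappa\le\lambda$, apply Corollary~\ref{corI} with $\mu=\lambda$. The case $\lambda\le\kappa$ is already covered by~\cite[Sec.~6]{BCM}. It also follows from Theorem~\ref{thmB}: take $\lambda^\bb_1=\lambda_*=\lambda^\bb_2=\theta$ and $\lambda^\bb_3=\lambda^\bb_4=\lambda^\bb_5=\lambda$, and give the value $\kappa$ to all $\lambda^\dd_i$ and to the continuum.
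\end{proof}

\section{Discussions and open questions}\label{SecQ}

We have combined Cicho\'n's maximum with only one of the two orders of $\cov(\SN)$ and $\non(\SN)$.

\begin{question}
Is Cicho\'n's maximum consistent with $\non(\SN)<\cov(\SN)$?
\end{question}

One obstacle to using schemes for this is $\add(\N)$. The counting in Main Lemma~\ref{ccc} needs the degree of linkedness to outgrow every power of the number of linked sets. By Lemma~\ref{good}, localization forcing is not narrow, and Theorem~\ref{thmA} gives only $\add(\N)\le\theta$.

\begin{question}
Is the algebra of a scheme still ccc when restricted localization posets are allowed as coordinates?
\end{question}

Finally, let $\mathcal E$ be the $\sigma$-ideal generated by the closed null sets. The consistency of $\add(\mathcal E)<\cov(\mathcal E)<\non(\mathcal E)<\cof(\mathcal E)$, asked in~\cite[Question~8.2~(1)]{BCM}, is not settled here. The model of Theorem~\ref{thmA} satisfies $\non(\mathcal E)\le\non(\N)\le\cov(\N)\le\cov(\mathcal E)$.

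\end{document}
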